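# A short proof of Waldspurger's character formula in depth zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waldspurger expressed the character of a depth-zero representation of a reductive $p$-adic group, on elements that are compact modulo the centre, as a sum of distributions induced from cuspidal functions on Levi subgroups. We give a short proof that uses no resolution, no truncation and no Euler characteristic. Convexity of the distance on the building yields a family of orthogonal idempotents in the Hecke algebra. These reduce the formula to cuspidal test functions, for which it is a count of parabolic subgroups.

## 1. Introduction

### 1.1. The theorem

Let $F$ be a non-archimedean local field and $G$ a connected reductive $F$-group. We identify groups with their rational points. Fix a maximal split torus $A$, with centralizer $M_0$, normalizer $N$ and Weyl group $W=N/M_0$. Let $\mathcal L$ be the set of Levi subgroups containing $M_0$. For $M\in\mathcal L$, let $W^M$ be its Weyl group and $\mathcal P(M)$ the set of parabolic subgroups with Levi factor $M$. Fix Haar measures and put $\mathcal H=C_c^\infty(G)$.

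Let $\mathcal B$ be the building of the adjoint group. For $x\in\mathcal B$, let $\sigma_x$ be the facet containing $x$. Let $G_x\supset G_x^0\supset G_x^+$ be the stabilizer of $x$, the parahoric subgroup, and its pro-unipotent radical. The quotient $\overline G_x=G_x^0/G_x^+$ is a finite reductive group. The set of elements that are compact modulo the centre is $G_c=\bigcup_xG_x$.

Let $C$ be a coset of $G_x^0$ in $G_x$. All its elements act on $\sigma_x$ by the same isometry.

* $C$ is *isolated* if $x$ is the only fixed point of this isometry.
* A *class function on $C$* is a function on $C/G_x^+$ invariant under conjugation by $G_x^0$. We extend it by zero to an element of $\mathcal H$.
* A class function $f$ is *cuspidal* if $\sum_{u\in\mathbf U}f(gu)=0$ whenever $g\in C$ normalizes a proper parabolic subgroup of $\overline G_x$ with unipotent radical $\mathbf U$.
* The *cuspidal projection* is the orthogonal projection from class functions onto cuspidal ones. By Frobenius reciprocity, its kernel is spanned by the properly induced functions, so this agrees with the definition in [W1].

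Let $(\pi,V)$ be an admissible complex representation of $G$, and put $\Theta_\pi(f)=\operatorname{tr}\pi(f)$. Let $\phi_x$ be the character of $G_x$ on $V^{G_x^+}$. Define a function $c_x$ on $G$ as follows: on each isolated coset $C\subset G_x$ it is the cuspidal projection of $\phi_x|_C$, and elsewhere it is zero. Put
$$\Theta^G_{\pi,\mathrm{cusp}}(f)=\sum_{x\in\mathcal B}\int_G f(g)c_x(g)\,dg .$$
The sum is finite (Lemma 2), so it defines an invariant distribution. This is the distribution of [W1]. Indeed, the sets $K^\nu_{\mathcal F}$ with $(\mathcal F,\nu)\in Fac^*_{max}(G)$ used there are exactly the isolated cosets.

For $P=MU\in\mathcal P(M)$, let $\pi_P$ be the normalized Jacquet module, and abbreviate $T_P=\Theta^M_{\pi_P,\mathrm{cusp}}$. With ${}^gf(\gamma)=f(g^{-1}\gamma g)$, put
$$f_{[P]}(m)=\delta_P(m)^{1/2}\int_Uf(mu)\,du,\qquad (\operatorname{ind}T_P)(f)=\int_{P\backslash G}T_P\big(({}^gf)_{[P]}\big)\,dg .$$
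The quotient measure is defined by $\int_G\varphi=\int_{P\backslash G}\int_M\int_U\varphi(mug)\,du\,dm\,dg$. The distribution $\operatorname{ind}T_P$ is invariant.

**Theorem A.** *Let $\pi$ be admissible of depth zero, that is, $V=\sum_xV^{G_x^+}$. Choose any $P(M)\in\mathcal P(M)$ for each $M\in\mathcal L$. Then, for every $f\in\mathcal H$ supported in $G_c$,*
$$\Theta_\pi(f)=\sum_{M\in\mathcal L}\frac{|W^M|}{|W|}\,(\operatorname{ind}T_{P(M)})(f).$$

### 1.2. Previous results

For $F$ of characteristic zero and $\pi$ of finite length, Theorem A is the main theorem of Waldspurger [W1, Introduction and §12]. The elliptic case is due to Schneider and Stuhler [SS, §III.4], and Courtès [Co] proved a dual statement. The theorem is an input to [W2]. Bezrukavnikov and Kazhdan [BK] conjecture a related formula in all depths and prove it for $SL(2)$.

The proof in [W1] is the only one I know. It starts from the Schneider–Stuhler resolution, as refined by Meyer and Solleveld [MS], on a large bounded subcomplex. It expands each term into cuspidal pieces weighted by solid angles, cuts the apartment into parabolic regions, and proves a descent lemma on each region. It then evaluates the resulting coefficients through Euler characteristics of polyhedra.

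### 1.3. What is new

Our proof uses none of these steps. They are replaced by a uniqueness principle (Theorem B): *an invariant distribution of depth zero is determined on $G_c$ by its values on cuspidal class functions.* This principle follows from an elementary construction of orthogonal idempotents (Proposition 3), which I have not found in the literature.

No result of [W1] is used. The outside inputs are basic Bruhat–Tits theory and two standard facts on Jacquet modules, on which [W1] also relies. The proof works in every characteristic and does not need finite length.

Some ingredients have known antecedents. Lemma 1(a) goes back to [SS, §I.3]; see also [BS, §3]. The finiteness in Lemma 2(a) appears in [Co] and [W1, §11], with a different proof. The argument for Lemma 2(b) is the classical one from the construction of depth-zero supercuspidal representations (cf. [MP]). Our idempotents are a positive substitute for the alternating sums of idempotents in [MS], [BKV] and [BCM]. The idea of working outwards from a base point appears in [BKV], [BCM] and [BS].

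## 2. Standard facts

Let $\Phi$ be the set of reduced roots of $A$, with root subgroups $U_\alpha$. The apartment $\mathcal A$ of $A$ is an affine space under a Euclidean space $\mathfrak a$. After a choice of origin, roots are functions on $\mathcal A$. For $M\in\mathcal L$, let $\Phi^M$ be its set of reduced roots and $\mathfrak a_M\subset\mathfrak a$ their common kernel. For $x\in\mathcal A$, let $\Phi_x$ be the set of $\alpha\in\Phi$ such that $x$ lies on a wall parallel to $\ker\alpha$.

For (B1)–(B4), see [BT], [SS, §§I.1–I.2] and [MP]. For the intersection of a parahoric subgroup with a Levi subgroup, see also [HR, Lemma 4.1.1]. In (B3) and (B4), $x\in\mathcal A$, $M\in\mathcal L$, and $P=MU\in\mathcal P(M)$ has opposite $M\overline U$.

**(B1)** Any two points of $\mathcal B$ lie in a $G$-translate of $\mathcal A$, and $\mathcal B=G_o\mathcal A$ for $o\in\mathcal A$. A bounded set meets finitely many facets. The metric $d$ is CAT(0). In particular, geodesics are unique, and if $x\ne z$ and $d(o,z)\le d(o,x)$, then $d(o,y)<d(o,x)$ for every $y$ interior to $[x,z]$.

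**(B2)** The groups $G_x^0$ and $G_x^+$ depend only on $\sigma_x$. The union $\operatorname{St}(x)$ of the facets whose closure contains $x$ is a neighbourhood of $x$. For $y\in\operatorname{St}(x)$ we have
$$G_x^+\subset G_y^+\subset G_y^0\subset G_x^0,$$
and $G_y^0/G_x^+$ is a parabolic subgroup of $\overline G_x$ with unipotent radical $G_y^+/G_x^+$. This gives a $G_x$-equivariant bijection between the facets in $\operatorname{St}(x)$ and the parabolic subgroups of $\overline G_x$.

**(B3)** We have the following decompositions.

* $G_x^+=(G_x^+\cap\overline U)(G_x^+\cap M)(G_x^+\cap U)$, and $G_x^+\cap U$ is the product of the $G_x^+\cap U_\alpha$ with $U_\alpha\subset U$. The group $G_x^+\cap U_\alpha$ is a nondecreasing function of $\alpha(x)$, and it shrinks to $\{1\}$ as $\alpha(x)\to-\infty$.
* For $o\in\mathcal A$, the group $G_o\cap G_x$ is generated by its intersections with $N$ and with the $U_\alpha$. The fixed set in $\mathcal A$ of a nontrivial element of $U_\alpha$ is a half-space $\{\alpha\ge c\}$.
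* $G_x=(N\cap G_x)G_x^0$ and $G=PNG_x^0$.

**(B4)** The apartment of $A$ in the building of the adjoint group of $M$ is $\mathcal A/\mathfrak a_M$. Its walls are the images of the walls of $\mathcal A$ parallel to $\ker\alpha$ for some $\alpha\in\Phi^M$. If $x_M$ denotes the image of $x$, then
$$M\cap G_x\subset M_{x_M},\qquad M\cap G_x^0=M_{x_M}^0,\qquad M\cap G_x^+=M^+_{x_M},$$
$$P\cap G_x=(M\cap G_x)(U\cap G_x^0).$$
The image of $P\cap G_x^0$ in $\overline G_x$ is a parabolic subgroup. It has Levi factor $\overline M_{x_M}$, and its unipotent radical is the image of $U\cap G_x^0$. It is all of $\overline G_x$ if and only if $\Phi_x\subset\Phi^M$.

**(J)** Jacquet modules of admissible representations are admissible (Jacquet). If $\Phi_x\subset\Phi^M$, the projection $V\to V_P$ induces an isomorphism $V^{G_x^+}\to V_P^{M^+_{x_M}}$ [MP, Proposition 6.7]. (The case of the smallest such $M$ implies the general case, by transitivity of Jacquet modules.)

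Finally, $g\in G_c$ if and only if all eigenvalues of $\operatorname{Ad}(g)$ have absolute value $1$. Hence $G_c$ is open and closed, and $\delta_P=1$ on $M\cap G_c$.

**Notation.** Convolution is written as juxtaposition. For a compact subgroup $J$, let $e_J$ be its Haar probability measure, and put $e_x=e_{G_x^+}\in\mathcal H$. Let $\mathcal H_x\subset\mathcal H$ be the space of functions supported in $G_x$ and invariant under translation by $G_x^+$.

An element stabilizes a facet if and only if it fixes a point of that facet. So, by (B2), a class function $f$ on $C\subset G_x$ is cuspidal if and only if
$$(fe_y)(g)=0\quad\text{for all }y\in\operatorname{St}(x)\setminus\sigma_x\text{ and }g\in C\cap G_y.\tag{1}$$

## 3. Two lemmas

For a compact open subgroup $J$ and a point $y\in\operatorname{St}(x)$, consider the condition
$$G_y^+=G_x^+\,(G_y^+\cap J).\tag{$*$}$$
It implies $e_y=e_x\,e_{G_y^+\cap J}$, and hence $e_xe_J=e_ye_J$.

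**Lemma 1.**

(a) *Every $y\in[x,z]\cap\operatorname{St}(x)$ satisfies $(*)$ with $J=G_z^+$.*

(b) *Fix $o\in\mathcal B$ and $J$. If $d(o,x)$ is large enough, there is a point $y\in\operatorname{St}(x)$ that satisfies $(*)$, is fixed by $G_o\cap G_x$, and has $d(o,y)<d(o,x)$.*

*Proof.* (a) We may assume $x,z\in\mathcal A$. Choose a minimal parabolic subgroup $M_0U$ such that the roots of $U$ are nonnegative on $z-x$. By (B3) and (B4), the factors $G_y^+\cap\overline U$ and $G_y^+\cap M_0$ of $G_y^+$ lie in $G_x^+$, and the factor $G_y^+\cap U$ lies in $G_z^+$.

(b) Since $G_o$ is compact modulo the centre, we may shrink $J$ to a normal subgroup of $G_o$. By (B1) we may then assume $o,x\in\mathcal A$. Take $o$ as origin and choose simple roots for which $x$ is dominant. Let $\alpha$ be a simple root with $\alpha(x)$ maximal. Then $\alpha(x)\to\infty$ as $d(o,x)\to\infty$.

Let $\varpi$ be the fundamental coweight dual to $\alpha$, and let $MU$ be the corresponding standard maximal parabolic subgroup. The roots of $M$ vanish on $\varpi$. The roots $\beta$ of $U$ satisfy $\beta(\varpi)>0$ and $\beta(x)\ge\alpha(x)$. Put $y=x-\varepsilon\varpi$ with $\varepsilon>0$ small. Since $\langle x,\varpi\rangle\ge\alpha(x)\langle\varpi,\varpi\rangle>0$, we have $d(o,y)<d(o,x)$.

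By (B3) and (B4), the groups $G_y^+\cap M$ and $G_y^+\cap U$ lie in $G_x^+$, while $G_y^+\cap\overline U\subset J$ once $\alpha(x)$ is large. This gives $(*)$.

It remains to check that the generators of $G_o\cap G_x$ in (B3) fix $y$. For each root $\beta$, the value $\beta(y)$ lies between $0$ and $\beta(x)$, so $U_\beta\cap G_o\cap G_x$ fixes $y$. An element of $N\cap G_o\cap G_x$ acts by an element of $W$ fixing $x$. This is a product of simple reflections $s_\beta$ with $\beta(x)=0$. Such $\beta$ differ from $\alpha$, so these reflections fix $\varpi$, and hence $y$. ∎

**Lemma 2.**

(a) *For $f\in\mathcal H$, we have $\int f(g)c_x(g)\,dg=0$ for all but finitely many $x$.*

(b) *For $f\in\mathcal H_z$, we have $\Theta^G_{\pi,\mathrm{cusp}}(f)=\int f(g)c_z(g)\,dg$.*

*Proof.* Let $y\in\operatorname{St}(x)$ with $y\neq x$. The function $c_xe_y$ is supported in $G_x$ and vanishes on $G_x\cap G_y$. For $y\notin\sigma_x$ this is (1). For $y\in\sigma_x$ it holds because $e_y=e_x$ and no isolated coset meets $G_y$.

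Suppose that $f$ is supported in $G_o$ and right $J$-invariant. Suppose also that some such $y$ satisfies $(*)$ and is fixed by $G_o\cap G_x$. Then $c_xe_y$ vanishes on $G_o$. Averaging over $G_y^+\cap J$ gives
$$\int f(g)c_x(g)\,dg=\int f(g)\,(c_xe_y)(g)\,dg=0.\tag{2}$$

For (b), take $o=z$ and $J=G_z^+$. The group $G_z\cap G_x$ fixes $[x,z]$, so Lemma 1(a) shows that (2) holds for all $x\ne z$.

For (a), we may replace $f$ by its restriction to the open and closed set $G_c$. By a partition of unity, we may then assume that $f$ is supported in some $G_o$. By Lemma 1(b), (2) holds for $x$ outside a bounded set. That set meets finitely many facets. Each facet has finitely many isometries, so it contains only finitely many $x$ with $c_x\neq0$. ∎

## 4. The uniqueness principle

Give $\mathcal H$ the involution $f^*(g)=\overline{f(g^{-1})}$, and let $\delta_g$ be the Dirac measure at $g\in G$.

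**Proposition 3.** *Fix $o\in\mathcal B$. There are self-adjoint idempotents $p_x\in\mathcal H_x$, for $x\in\mathcal B$, such that:*

1. *$\delta_gp_x=p_{gx}\delta_g$ for $g\in G_o$;*
2. *$p_xp_z=0$ for $x\ne z$;*
3. *for each $f\in\mathcal H$, we have $fp_x=0$ for all but finitely many $x$;*
4. *every $e_z$ lies in $\sum_xp_x\mathcal H$.*

*Proof.* Let $Y_x=\{y\in\operatorname{St}(x):d(o,y)<d(o,x)\}$. The group algebra $\mathbb C[\overline G_x]\subset\mathcal H_x$ is a finite-dimensional $C^*$-algebra with unit $e_x$. It contains the $e_y$ for $y\in Y_x$. The right ideal they generate in it is generated by a unique self-adjoint idempotent $q_x$. Put
$$p_x=e_x-q_x .$$
Property 1 is clear. We have $p_xe_y=0$ for $y\in Y_x$. Consequently,
$$p_xe_J=p_xe_xe_J=p_xe_ye_J=0\quad\text{if some }y\in Y_x\text{ satisfies }(*).\tag{3}$$

*Property 2.* Taking adjoints if necessary, assume $d(o,z)\le d(o,x)$. By (B1), an interior point of $[x,z]$ close to $x$ lies in $Y_x$. Lemma 1(a) and (3) give $p_xe_z=0$. Hence $p_xp_z=p_xe_zp_z=0$.

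*Property 3.* Choose $J$ with $f=fe_J$. By Lemma 1(b) and (3), $e_Jp_x=(p_xe_J)^*=0$ for $x$ outside a bounded set. Moreover, if $Y_x$ meets $\sigma_x$, then $q_x=e_x$ and $p_x=0$. So by (B1) each facet contains at most one $x$ with $p_x\ne0$.

*Property 4.* We use induction on $r(z)=d(o,\overline{\sigma_z})$, which takes finitely many values below any bound. Choose $x\in\overline{\sigma_z}$ with $d(o,x)=r(z)$. Then $z\in\operatorname{St}(x)$, so
$$e_z=e_xe_z=p_xe_z+q_xe_z\in p_x\mathcal H+\sum_{y\in Y_x}e_y\mathcal H .$$
For $y\in Y_x$ we have $r(y)\le d(o,y)<r(z)$, so the induction hypothesis applies to $e_y$. ∎

Put
$$I(G)=\{h\in\mathcal H: he_x=0\text{ for all }x\in\mathcal B\}.$$
This subspace is stable under conjugation. We say that a distribution has *depth zero* if it vanishes on $I(G)$.

**Theorem B.** *Let $D$ be an invariant distribution of depth zero. Suppose that $D$ vanishes on the cuspidal class functions on every coset $C\subset G_x$, isolated or not, for every $x$. Then $D(f)=0$ for every $f\in\mathcal H$ supported in $G_c$.*

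*Proof.* We first show that $D$ vanishes on each $\mathcal H_x$, by descending induction on $\dim\sigma_x$. On functions on $C/G_x^+$, the distribution $D$ is integration against a class function $\psi$ on $C$. If $y\in\operatorname{St}(x)\setminus\sigma_x$ and $g\in C\cap G_y$, then $\dim\sigma_y>\dim\sigma_x$ and $\delta_ge_y\in\mathcal H_y$. By induction,
$$(\psi e_y)(g)=D(\delta_ge_y)=0 .$$
By (1), $\psi$ is cuspidal, and so is $\overline\psi$. Hence $\int|\psi|^2=D(\overline\psi)=0$, and $\psi=0$.

Now let $f$ be supported in $G_c$. We may assume that it is supported in some $G_o$. Take the idempotents $p_x$ attached to $o$. By properties 2 and 3, the function $h=f-\sum_xfp_x$ is well defined and satisfies $hp_z=0$ for all $z$. By property 4, $h\in I(G)$. Therefore
$$D(f)=\sum_xD(fp_x)=\sum_x\int_{G_o}f(g)\,D(\delta_gp_x)\,dg .$$
Let $g\in G_o$. If $gx=x$, then $\delta_gp_x\in\mathcal H_x$, so $D(\delta_gp_x)=0$ by the first step. If $gx\ne x$, we use the identity $D(ab)=D(ba)$, which holds because $D$ is invariant:
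$$D(\delta_gp_x)=D(p_x\delta_gp_x)=D(p_xp_{gx}\delta_g)=0 .$$
Thus $D(f)=0$. ∎

## 5. Proof of Theorem A

By Theorem B, it suffices to show that the two sides have depth zero and agree on cuspidal class functions.

### Step 1. Both sides have depth zero

Let $h\in I(G)$. Then $\pi(h)$ kills every $V^{G_x^+}$, so $\Theta_\pi(h)=0$.

Let $P=MU\in\mathcal P(M)$. The distribution $T_P$ vanishes on $I(M)$, since each of its terms is integration against a function invariant under some $M_y^+$. As $I(G)$ is stable under conjugation, it is enough to show that $h_{[P]}\in I(M)$.

We must show that $h_{[P]}e_{M_y^+}=0$ for each point $y$ of the building of $M$. Conjugating by $M$, we may assume $y\in\mathcal A/\mathfrak a_M$. Choose $z\in\mathcal A$ with $z_M=y$, such that the roots of $U$ are very large on $z$. By (B3), $h$ is then right invariant under $G_z^+\cap\overline U$, and so
$$0=he_z=h\,e_{M_y^+}\,e_{G_z^+\cap U}.$$
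Applying $(\cdot)_{[P]}$ gives $h_{[P]}e_{M_y^+}=0$.

### Step 2. Constant terms of a cuspidal class function

Let $f$ be a cuspidal class function on a coset $C\subset G_x$. By invariance we may assume $x\in\mathcal A$. Put $K=G_x^0$. By (B3) there is an element $n\in N\cap C$. Let $w$ be its image in $W$, and put
$$\mathfrak a_C=\{v\in\mathfrak a: wv=v,\ \alpha(v)=0\text{ for all }\alpha\in\Phi_x\}.$$
This is the direction space of the fixed set of $C$ in $\sigma_x$. So it does not depend on $n$, and it is zero exactly when $C$ is isolated.

The fixed space of an element of $W$ is an intersection of root hyperplanes. Hence $\mathfrak a_C=\mathfrak a_L$ for a unique $L\in\mathcal L$. We have $\Phi_x\subset\Phi^L$. Also $n\in L$, because $w$ fixes $\mathfrak a_L$ pointwise.

For $M\in\mathcal L$ and $Q=MU\in\mathcal P(M)$, put
$$t(Q)=\frac{\operatorname{vol}(K)}{\operatorname{vol}(K\cap Q)}\;T_Q(f_{[Q]}),$$
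where $K\cap Q$ is measured by $dm\,du$. This number does not depend on $dm$ or $du$. We claim that
$$t(Q)=\begin{cases}\Theta_\pi(f)&\text{if }M=L,\\ 0&\text{otherwise.}\end{cases}\tag{4}$$

By (B4), $f_{[Q]}$ is supported in $C'=C\cap M$, and
$$f_{[Q]}(m)=\int_{K\cap U}f(mu)\,du\qquad(m\in C').$$
If $C'$ is empty, then $f_{[Q]}=0$. If $\Phi_x\not\subset\Phi^M$, the image of $K\cap Q$ in $\overline G_x$ is a proper parabolic subgroup normalized by $C'$, so $f_{[Q]}=0$ by cuspidality. Neither case occurs for $M=L$, so (4) holds in both.

Assume now that $C'\neq\emptyset$ and $\Phi_x\subset\Phi^M$. By (B4), $C'$ is a coset of $M^0_{x_M}$ in $M_{x_M}$. The inclusion identifies $\overline M_{x_M}$ with $\overline G_x$, and $C'/M_{x_M}^+$ with $C/G_x^+$. Thus
$$f_{[Q]}=\operatorname{vol}(K\cap U)\,f|_{C'}$$
is a cuspidal class function on $C'$.

By (B3) applied to $M$, we may take $n\in C'$. Then $\mathfrak a_M\subset\mathfrak a_C$. Since $w$ has finite order, the space attached to $C'$ in $\mathfrak a/\mathfrak a_M$ is $\mathfrak a_C/\mathfrak a_M$. So $C'$ is isolated if and only if $M=L$.

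Apply Lemma 2(b) to $M$ and $\pi_Q$. If $M\ne L$, it gives $T_Q(f_{[Q]})=0$. If $M=L$, it says that $T_Q(f_{[Q]})$ is the integral of $f_{[Q]}$ against the cuspidal projection of the trace function of $C'$ on $V_Q^{M^+_{x_M}}$. We may drop the projection, because $f_{[Q]}$ is cuspidal. By (J), and since $\delta_Q=1$ on $C'$, that trace function is $\phi_x|_{C'}$. Therefore
$$t(Q)=\frac{\operatorname{vol}(K)}{\operatorname{vol}(K\cap M)}\int_{C'}f(m)\phi_x(m)\,dm=\int_Cf(g)\phi_x(g)\,dg=\Theta_\pi(f).$$
This proves (4).

### Step 3. Counting

Keep $f$, $K$ and $L$ as in Step 2, and let $P\in\mathcal P(M)$. By (B3), every double coset in $P\backslash G/K$ has a representative $s\in N$. Since $f$ is invariant under conjugation by $K$, the contribution of $PsK$ to $(\operatorname{ind}T_P)(f)$ is
$$\frac{\operatorname{vol}(K)}{\operatorname{vol}(P\cap sKs^{-1})}\;T_P\big(({}^sf)_{[P]}\big)=t(s^{-1}Ps).$$
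The equality is transport of structure by $s$ and $\pi(s)$.

These double cosets correspond to the $K$-orbits of conjugates of $P$. By (4), an orbit contributes $\Theta_\pi(f)$ if it meets $\mathcal P(L)$, and $0$ otherwise.

Distinct elements of $\mathcal P(L)$ are not $K$-conjugate. Indeed, let $Q=LU\in\mathcal P(L)$. By (B3) and (B4), $K=G_x^+(K\cap L)\subset\overline UQ$. So every $K$-conjugate of $Q$ meets $\overline U$ trivially, whereas every other element of $\mathcal P(L)$ contains a root subgroup of $\overline U$.

The number of contributing orbits is therefore the number of conjugates of $P$ in $\mathcal P(L)$. The conjugates of $P$ that contain $M_0$ are the groups $w(P)$, indexed by $w\in W/W^M$. Hence
$$(\operatorname{ind}T_P)(f)=\frac{\#\{w\in W:w(M)=L\}}{|W^M|}\;\Theta_\pi(f).\tag{5}$$
For each $w\in W$ there is exactly one $M\in\mathcal L$ with $w(M)=L$. Multiplying (5) by $|W^M|/|W|$ and summing over $M$ therefore gives $\Theta_\pi(f)$. This completes the proof of Theorem A. ∎

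**Remark.** The right side of (5) does not depend on $P\in\mathcal P(M)$. By Theorem B, neither does the restriction of $\operatorname{ind}T_P$ to $G_c$. In [W1, §12] the theorem is written with $T_P$ replaced by its restriction to $M\cap G_c$. This is the same statement: $\operatorname{Ad}(mu)$ and $\operatorname{Ad}(m)$ have the same eigenvalues, so $({}^gf)_{[P]}$ is supported in $M\cap G_c$ whenever $f$ is supported in $G_c$.
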